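\documentclass[prd,a4paper,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ba}{\begin{eqnarray}}
\newcommand{\ea}{\end{eqnarray}}
\newcommand{\no}{\nonumber}
\newcommand{\cO}{{\cal O}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cC}{{\cal C}}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}
\title{Double-trace flows beyond the planar limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the flow generated by a double-trace deformation of a large $N$ CFT at next-to-leading order in $1/N$ and to all orders in the coupling. Under explicit conditions on the undeformed theory the UV fixed point survives. The propagator and the beta function across the whole conformal window are Mellin-Barnes integrals of a single function, the scalar partial wave of the undeformed 4-point correlator. Three residues of this function give the violation of the planar sum rule $\Delta_++\Delta_-=d$ and the two critical exponents. Its integral gives the correction to the width of the resonance. At the conformal phase transition it determines a scheme-independent cubic term in the beta function. We obtain the function in closed form for the chiral Nambu-Jona-Lasinio model and for a self-interacting scalar in AdS.
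\end{abstract}
\maketitle

\section{Introduction}

Few renormalization group (RG) trajectories connecting two interacting conformal field theories (CFT's) can be followed from one end to the other. Double-trace flows are a notable exception, and much of our intuition about walking dynamics and the loss of conformality comes from them. Their solvability relies on the planar limit, and one would like to know how much of it remains when $N$ is large but finite.

The models in question have the Euclidean action
\be\label{theory}
S_{CFT}+\frac{f}{2}\int d^dx\,\cO_a\cO_a ,
\ee
where $\cO_a$ is a single-trace scalar. At $N=\infty$ the beta function of $f$ is quadratic, and the dimensions of $\cO$ at its two zeros obey $\Delta_++\Delta_-=d$~\cite{Witten,GK,DKR,PR}. Vecchi~\cite{Vecchi} gave a general account of this conformal window. He found a resonance in the 2-point function, and described the conformal phase transition (CPT)~\cite{MY,KLSS} which occurs when the window closes. He also proposed~(\ref{theory}) as a model for a strongly coupled branch of QCD. Whether the UV fixed point persists at the next order in $1/N$ was left open.

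Later work beyond the planar limit has concentrated on the end points of the flow. Giombi, Kirilin and Perlmutter~\cite{GKP} computed the change in the 4-point functions of other single-trace operators, and Ref.~\cite{ST} included spin. The change in $C_T$ was expressed through integrated correlators in~\cite{Diab}. The closest work to ours is that of Binder~\cite{Binder}. He obtained the $1/N$ anomalous dimensions at the cubic fixed point, including that of the auxiliary field, by integrating Ising 4-point functions, with a method that applies to other CFT's. In specific vector models the renormalization at order $1/N$ and the critical exponents have long been known~\cite{HKK,MZJ,FGKT}. For a general CFT, on the other hand, the flow between the fixed points has to our knowledge been solved only at leading order.

In this paper we solve it at the next order. In Section II we construct from the connected 4-point function of $\cO$ a function $\kappa(s)$ of one complex variable. We show that $\kappa$ determines the propagator at all momenta, Eq.~(\ref{P}), and the beta function at all couplings inside the window, Eq.~(\ref{beta}). These two formulas are our main result. We give conditions under which the UV fixed point persists, and show that a marginal single-trace operator can destroy it. We then derive the correction to the scaling law at the CPT.

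In Section III we compute the shift of the resonance. Section IV deals with four-fermion models, where we recover the known exponents and find the correction to the width in closed form. Section V contains two applications in $d=4$, and Section VI lists what remains open.

\section{The deformed theory at order $1/N$}

We use real components, $a=1,\dots,n$, normalized by $\langle\cO_a(x)\cO_b(0)\rangle=\delta_{ab}|x|^{-2\Delta}$. Here
\be
\Delta\equiv\Delta_+=\frac d2+\nu
\ee
is the exact dimension in the undeformed theory. Our assumptions are the following:
\begin{itemize}
\item[i)] the CFT is unitary, the connected $k$-point functions of $\cO$ are $O(N^{1-k/2})$ at fixed $n$, and the symmetry group acts irreducibly on the $\cO_a$ and contains $\cO\to-\cO$;
\item[ii)] $0<\nu<\min(1,d/4)$;
\item[iii)] apart from the identity, all operators have dimension above $2\nu$ and all singlet scalars have dimension above $d$; moreover $\cO$ is the only scalar in its representation with dimension $\leq\Delta$.
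\end{itemize}
The conditions on dimensions refer to the $N=\infty$ spectrum of color singlet operators, and a singlet is invariant under discrete symmetries as well. In a theory of adjoint fields $N$ stands for the square of the number of colors. Condition ii) is the range singled out by the scaling argument of~\cite{Vecchi}. Condition iii) says mainly that the undeformed theory is an attractive IR fixed point. We work throughout in the $1/N$ expansion and use the convergence of the operator product expansion (OPE)~\cite{OPE}.

The conformal window corresponds to $f<0$. We replace the deformation by the weight $\exp\int(\sigma_a\cO_a+\sigma^2/2f)$. Up to normalization and a contact term, the propagator $P$ of $\sigma$ is the 2-point function of $\cO$ in the deformed theory. From
\be\label{FT}
\int d^dx\,\frac{e^{ipx}}{|x|^{2\alpha}}=\pi^{d/2}\,\frac{\Gamma(\frac d2-\alpha)}{\Gamma(\alpha)}\left(\frac p2\right)^{2\alpha-d}
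\ee
one finds its planar form
\be\label{P0}
P_0(p)=\frac{1}{A\,(p^{2\nu}+m^{2\nu})},\quad
A=-\frac{\pi^{d/2}\Gamma(-\nu)}{4^{\nu}\,\Gamma(\Delta)},
\ee
where $A>0$ and $Am^{2\nu}=-1/f$. The vertices for $\sigma$ are the connected correlators of the CFT with four or more points. By i), a single graph corrects the propagator at order $1/N$. We have $P^{-1}=P_0^{-1}+\Sigma$, with
\ba\label{Sigma}
\Sigma(x_{12})&=&-\frac12\int d^dx_3\,d^dx_4\;\cG\,P_0(x_{34}),\\\no
\cG&=&\sum_b\langle\cO_a(x_1)\cO_a(x_2)\cO_b(x_3)\cO_b(x_4)\rangle_c .
\ea
The index $a$ is not summed, and by irreducibility $\cG$ does not depend on it.

\subsection{The scalar partial wave}

Set $x_1=0$ and $x_2=e$, a unit vector, and define
\be\label{I}
I(s)=\int d^dx_3\,d^dx_4\;\cG\,|x_{34}|^{2\nu-d+s}.
\ee
The weight is the 3-point structure of two scalars of dimension $d-\Delta$ and a scalar of dimension $s$ placed at infinity. Thus $I(s)$ is the spin-0 singlet partial wave of $\cG$, written in the way familiar from ladder kernels~\cite{MS}.

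To find its analytic properties we introduce
\ba
\cB_\rho(z)&=&\rho^{2\nu}\!\int\! d\Omega_u\sum_b\cO_b\!\left(z+\frac{\rho u}{2}\right)\cO_b\!\left(z-\frac{\rho u}{2}\right),\no\\
W(\rho)&=&\int d^dz\,\langle\cO_a(0)\cO_a(e)\cB_\rho(z)\rangle_c .
\ea
Here $u$ runs over the unit sphere, whose area is $\Omega=2\pi^{d/2}/\Gamma(d/2)$. Then $I(s)=\int_0^\infty d\rho\,\rho^{s-1}W(\rho)$. When $x_3$ or $x_4$ approaches $x_1$ or $x_2$, an operator $X\neq1$ produces a singularity $|x|^{\Delta_X-2\Delta}$. This is integrable because $\Delta_X>2\nu$.

After the integration over $z$ and $u$, $\cG$ is a symmetric function of $|x_{12}|$ and $|x_{34}|$, homogeneous of degree $d-4\Delta$. It follows that $W(1/\rho)=\rho^dW(\rho)$, and
\be\label{Isym}
I(s)=\int_0^1\frac{d\rho}{\rho}\left(\rho^s+\rho^{d-s}\right)W(\rho)=I(d-s).
\ee

We next need $W$ at small $\rho$. Let $\Delta_S>d$ be the lowest dimension of a non-trivial singlet scalar, and pick $0<\eta<\Delta_S-d$. Since $\cO^2$ is such a scalar, $\eta<2\nu<2$. We split the $z$ integral into two balls of radius $1/4$, centered at $0$ and $e$, and the remainder.

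In the remainder we expand $\cB_\rho$ in local operators. Only singlet scalars survive the integral over $u$, so in particular the stress tensor drops out. Each scalar comes with the power $\rho^{\Delta_X-d}$, up to logarithms. This region is therefore $O(\rho^\eta)$.

In the ball around the origin we expand the state created by $\cO_a(e)$ in descendants and rescale $z$ by $\rho$. Level $k$ contributes
\be
\rho^k\int_{|z|<1/4\rho}d^dz\,\langle\partial^k\cO_a|\cB_1(z)|\cO_a\rangle_c ,
\ee
which vanishes for odd $k$ by rotational invariance. By the same expansion of $\cB$, the integrand is $O(|z|^{k-d-\eta})$ at large $z$. The levels $k\geq2$ are then $O(\rho^\eta)$, and their sum converges because the ball stays away from $e$. Level zero tends to a constant, with an error of the same order. Adding the two balls,
\ba\label{J}
W(\rho)&=&2J+O(\rho^\eta),\\\no
J&=&\int d^dz\,\langle\cO_a|\cB_1(z)|\cO_a\rangle_c .
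\ea
By~(\ref{Isym}), the difference $I(s)-2J/s-2J/(d-s)$ is holomorphic in $-\eta<{\rm Re}\,s<d+\eta$ and bounded on closed substrips.

The function that governs the flow is
\be\label{kappa}
\kappa(s)=\frac{\Gamma(\Delta)^2}{2\pi^d\Gamma(-\nu)^2}\,
\frac{\Gamma(\frac s2-\nu)\Gamma(\frac{d-s}2-\nu)}{\Gamma(\frac s2+\nu)\Gamma(\frac{d-s}2+\nu)}\,I(s).
\ee
Applying~(\ref{FT}) once in $x_{34}$ and once in $x_{12}$ shows that
\be\label{mom}
\int\frac{d^dq}{(2\pi)^d}\,\frac{\cG(p,-p,q,-q)}{q^{2\nu+s}}=2A^2\kappa(s)\,p^{2\nu-s}
\ee
in the strip $2\nu<{\rm Re}\,s<d-2\nu$, which is not empty by ii).

The function $\kappa$ is $O(1/N)$ and symmetric under $s\to d-s$. By Stirling's formula it is $O(|{\rm Im}\,s|^{-4\nu})$ along vertical lines. In the region $-\min(\eta,2-2\nu)<{\rm Re}\,s<d-2\nu$ it has only two poles,
\be\label{res}
\Res_{s=0}\kappa=-2\delta,\qquad \Res_{s=2\nu}\kappa=-\gamma_- ,
\ee
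with
\ba\label{delta}
\delta&=&\frac{C}{2}\,J,\qquad C=\frac{\nu\sin\pi\nu}{\pi^{d+1}}\,\Gamma(\Delta)\Gamma(d-\Delta),\\
\label{gammam}
\gamma_-&=&-\frac{\Gamma(\Delta)^2\,\Gamma(\frac d2-2\nu)}{\pi^d\,\Gamma(-\nu)^2\Gamma(2\nu)\Gamma(\frac d2)}\,H .
\ea
Here $H=I(2\nu)=I(d-2\nu)=\int d^dx_3\,d^dx_4\,\cG$.

A third pole is related to the dimension $2\Delta+\gamma_+$ of $\cO^2$ in the undeformed theory. The exchange of this operator adds to $W$ the term
\be
2\gamma_+\Omega\,\rho^{2\nu}\log\rho\int\frac{d^dz}{|z|^{2\Delta}|z-e|^{2\Delta}} .
\ee
The power divergences at $z=0,e$ belong to the expansion in the two balls. The integral is thus to be read as its finite part, which by~(\ref{FT}) equals
\be
\pi^{d/2}\,\frac{\Gamma(-\nu)^2\,\Gamma(\frac d2+2\nu)}{\Gamma(\Delta)^2\,\Gamma(-2\nu)} .
\ee
The Mellin transform of $\rho^{2\nu}\log\rho$ is $-1/(s+2\nu)^2$. One power is cancelled by the zero of $1/\Gamma(\frac s2+\nu)$ in~(\ref{kappa}), and the other factors combine into\footnote{At $\nu=1/2$ this pole collides with the one at $s=2\nu-2$, and~(\ref{resp}) is meant for $\nu\neq1/2$. If $\cO^2$ is degenerate with other double-trace operators, $\gamma_+$ is the corresponding diagonal entry of the anomalous dimension matrix.}
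\be\label{resp}
\Res_{s=-2\nu}\kappa=-\gamma_+ .
\ee

\subsection{The propagator}

We write~(\ref{P0}) as a superposition of pure powers, a standard device for chains of bubbles:
\ba\label{MB}
P_0(q)&=&-\frac1A\int_\cC\frac{ds}{2\pi i}\,k(s)\,\frac{m^s}{q^{2\nu+s}},\\\no
k(s)&=&\frac{\pi}{2\nu\sin(\pi s/2\nu)} .
\ea
The contour $\cC$ runs upwards along ${\rm Re}\,s=-c$, with $0<c<\min(\eta,2-2\nu)$. As in the vector models~\cite{VN}, we regulate the loop by a factor $(\mu/q)^\epsilon$. For $2\nu<\epsilon-c<d-2\nu$ we can insert~(\ref{MB}) in~(\ref{Sigma}) and use~(\ref{mom}), since $k$ decays exponentially along $\cC$. This gives
\be
\Sigma=Ap^{2\nu}\left(\frac\mu p\right)^\epsilon\int_\cC\frac{ds}{2\pi i}\,k(s)\,\kappa(s+\epsilon)\left(\frac mp\right)^s .
\ee

We now continue to $\epsilon\to0$. Exactly two poles cross $\cC$ from the left, at $s=2\nu-\epsilon$ and $s=-\epsilon$. Using $k(2\nu-\epsilon)=-k(-\epsilon)=k(\epsilon)$, their residues add up to
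\be\label{div}
A\,k(\epsilon)\left(\frac\mu m\right)^\epsilon\left(2\delta\,p^{2\nu}-\gamma_-m^{2\nu}\right).
\ee
This expression diverges as $1/\epsilon$, while the remaining integral is finite. Its two terms are proportional to the two terms of $P_0^{-1}$, so they are absorbed in a rescaling of $\sigma$ and of $m$. The renormalized propagator is
\ba\label{P}
P^{-1}(p)&=&A\left[m^{2\nu}+p^{2\nu}\left(1+F\right)\right],\\\no
F&=&\int_\cC\frac{ds}{2\pi i}\,k(s)\,\kappa(s)\left(\frac mp\right)^s ,
\ea
up to $O(1/N^2)$ at any fixed $p/m$. In the IR, $F=O((p/m)^c)$ and we return to the undeformed theory.

\subsection{The UV fixed point}

Let $L=\log(p/m)$ and $y=e^{-2\nu L}$. For $p\gg m$ we shift $\cC$ to the right, across the double poles at $s=0$ and $s=2\nu$:
\be
F=-2\delta L+a_0+\left(\gamma_-L+a_1\right)y+o(y),
\ee
with $a_{0,1}$ constants. To order $1/N$ this is the expansion of
\be
P^{-1}\propto p^{\,d-2\Delta_-}\left[1+{\rm const}\times\left(\frac pm\right)^{\omega_-}+\dots\right],
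\ee
where
\be\label{sum}
\Delta_++\Delta_-=d+\delta,\qquad \omega_-=2\Delta_-+\gamma_--d .
\ee
This is the behavior near a fixed point at which $\sigma$ has dimension $\Delta_-$ and $\sigma^2$ has dimension $2\Delta_-+\gamma_-$. Eq.~(\ref{delta}) for $\delta$ is of the type found by Binder~\cite{Binder}, and appears here as a limit of~(\ref{P}). If $\cG\leq0$ at all points, (\ref{delta}) and~(\ref{gammam}) imply $\Delta_++\Delta_-\leq d$ and $\gamma_-\geq0$.

To conclude that the fixed point persists we must verify that the higher correlators of $\sigma$ need no new counterterm. At relative order $1/N$ their 1PI parts are one-loop graphs. Consider a region in which $v$ insertions of $\sigma\cO$ collapse to a cluster of size $r$, with $j$ lines of $\sigma$ leaving it. The OPE replaces the $\cO$'s in the cluster by a local operator $X$. This is a product with one non-trivial factor for each vertex that lies only partly inside the cluster.

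The measure scales as $r^{d(v-1)}$, the OPE coefficients as $r^{\Delta_X-v\Delta}$, and the internal lines as $r^{-(v-j)(d-\Delta)}$. With $l$ derivatives on the outgoing lines the region therefore scales as
\be
r^{\,\Delta_X+j(d-\Delta)+l-d},
\ee
and $m\neq0$ only adds positive powers of $mr$. A divergence requires a singlet scalar $\partial^l\sigma^jX$ of dimension at most $d$. Up to total derivatives the possibilities are these:
\begin{itemize}
\item For $j=0$ and $j=1$, iii) leaves only the identity and $\sigma_a\cO_a$.
\item For $j\geq2$ and $X\neq1$, the dimension exceeds $d$ because $\Delta_X>2\nu$.
\item For $j\geq2$ and $X=1$, $j$ is even by i). By ii), $(\partial\sigma)^2$ and $\sigma^4$ are irrelevant, which leaves $\sigma^2$.
\end{itemize}

Every vertex of a 1PI one-loop graph has at least two external legs. A cluster of type $\sigma^2$ is therefore the self-energy itself. A cluster of type $\sigma\cO$ cannot contain a whole vertex, so it consists of one external leg and the two ends of the loop line, all on the same vertex. This is the region which produced $J$ in~(\ref{J}). It gives the same logarithm for every leg of every vertex, and is removed by the rescaling of $\sigma$ already made in~(\ref{div}).

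No coupling other than $m$ is renormalized, and at $m=0$ all the correlators of $\sigma$ scale with dimension $\Delta_-$. Under i)--iii) the UV fixed point thus persists at order $1/N$, which answers the question raised in~\cite{Vecchi}.

Condition ii) alone is not sufficient. Suppose that $\cO_a\times\cO_b$ contains a marginal single-trace singlet with coefficient $C_X\delta_{ab}$, as happens when $\Delta$ varies along a line of fixed points. The region away from the two balls now matches onto a logarithm, $W\simeq-2n\Omega^2C_X^2\log\rho$. Then $\kappa$ has a double pole at $s=0$, and
\be
F\simeq\frac n2\,C\,\Omega^2C_X^2\,L^2\qquad(p\gg m).
\ee
A power law cannot produce $L^2$ at order $1/N$, so the fixed point is lost. Several marginal operators cannot cancel each other, since they all contribute with the same sign.

\subsection{The beta function}

In the planar theory one can normalize the dimensionless coupling so that the running dimension of $\cO$ is $\Delta+\bar f$~\cite{PR,Vecchi}. We promote this relation to a renormalization condition:
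\be\label{scheme}
\Delta+\bar f(p)\equiv\frac d2+\frac12\,\frac{P''}{P'} ,
\ee
where primes denote $d/dL$. The definition is insensitive to the normalization of $P$ and to an additive constant. From~(\ref{P0}) it gives $\bar f=-2\nu/(1+y)$.

Differentiating~(\ref{scheme}) we obtain
\be\label{schw}
\beta\equiv\bar f'=(\nu+\bar f)^2+\frac12\{P,L\},
\ee
where $\{P,L\}=(P''/P')'-\frac12(P''/P')^2$ is the Schwarzian derivative. By~(\ref{P}), $P$ is a M\"obius transform of $e^{2\nu\varphi}$, with $\varphi=L+F/2\nu$ to our order. The invariance and the chain rule of the Schwarzian give
\ba
\{P,L\}&=&-2\nu^2\varphi'^2+\{\varphi,L\}\\\no
&=&-2\nu^2+\frac{F'''-4\nu^2F'}{2\nu}.
\ea
In the $O(1/N)$ term we may express $y$ through $\bar f$ by the planar relation. The result, for $-2\nu<\bar f<0$, is
\ba\label{beta}
\beta(\bar f)&=&\bar f^2+2\nu\bar f\\\no
&&-\frac1{4\nu}\int_\cC\frac{ds}{2\pi i}\,k(s)B(s)\left(\frac{2\nu+\bar f}{-\bar f}\right)^{\frac{s}{2\nu}},\\\no
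B(s)&=&s\,(s^2-4\nu^2)\,\kappa(s).
\ea
The first line is the planar beta function. The second is its complete $1/N$ correction. By the uniqueness of the Mellin transform, it vanishes identically only if $\kappa$ does.

The polynomial in $B$ cancels the three poles~(\ref{res}) and~(\ref{resp}), so these produce no logarithms in $\beta$. We have $B(0)=8\nu^2\delta$ and $B(\mp2\nu)=-8\nu^2\gamma_\pm$. Near the UV end we put $\bar f=-2\nu+\xi$ and move $\cC$ to the right:
\be
\beta=\xi^2-2\nu\xi+2\nu\delta+\gamma_-\xi+o(\xi).
\ee
To order $1/N$ the zero is at $\xi=\delta$, with slope $\omega_-$, in agreement with~(\ref{sum}). Near the IR end we move $\cC$ to the left. The pole at $s=-2\nu$ changes the linear term into $\omega_+\bar f$, where $\omega_+=2\nu+\gamma_+$ is the exponent of $\cO^2$, as it should. The other poles of $\kappa$ on the left give generally non-integer powers of $\bar f$. They describe the remaining irrelevant operators and contact terms, to which a physical scheme is sensitive.

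The two exponents satisfy
\be\label{omega}
\omega_++\omega_-=\gamma_++2\delta+\gamma_-=-\!\!\sum_{s=0,\pm2\nu}\!\!\Res\,\kappa .
\ee
A quadratic polynomial has opposite slopes at its zeros. Unless~(\ref{omega}) vanishes, no choice of scheme can restore the planar form of the beta function.

\subsection{The conformal phase transition}

Consider now a family of CFT's whose data depend smoothly on $\nu$ and $1/N$ down to $\nu=0$, and in which $\cO^2$ is the only singlet scalar that becomes marginal. For small $\omega_+$, conformal perturbation theory in the coupling $g$ of $\cO^2$ gives~\cite{GRZ}
\be\label{cubic}
\beta_g=\omega_+g+g^2+b\,g^3+O(g^4).
\ee
The fixed points merge at $\omega_+=0$. There $b$ is scheme independent, and it vanishes in the planar limit. Its direct evaluation involves the 4-point function of $\cO^2$~\cite{KSD,BRRZ}. We can obtain it more simply from~(\ref{omega}).

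The slope of~(\ref{cubic}) at its non-trivial zero is $\omega_-=-\omega_++b\,\omega_+^2+O(\omega_+^3)$. At order $1/N$ we therefore have
\be\label{blim}
b=\lim_{\nu\to0}\frac{\omega_++\omega_-}{4\nu^2}=-\lim_{\nu\to0}\oint\frac{ds}{2\pi i}\,\frac{\kappa(s)}{4\nu^2}.
\ee
The contour is a small fixed circle, which encloses the three poles and no others. On it, (\ref{kappa}) gives $\kappa/\nu^2\to2I(s)/\Omega^2$. At $\nu=0$ the terms $\rho^0$, $\rho^{2\nu}$ and $\rho^{2\nu}\log\rho$ of $W$ degenerate into
\be
W(\rho)=w_2\log^2\rho+w_1\log\rho+w_0+o(1),
\ee
and the residue of $I$ at $s=0$ is $w_0$. We conclude that
\be\label{b}
b=-\frac{w_0}{2\Omega^2}.
\ee
Integrating~(\ref{cubic}) for $\omega_+=0$ and small $g<0$, we find the dynamically generated scale
\be\label{scale}
\Lambda_{IR}\propto\Lambda\,|g|^{b}\,e^{-1/|g|}.
\ee
The essential singularity of~\cite{Vecchi} survives, multiplied by a calculable power.

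As a check, $B(s)/\nu^2$ is holomorphic inside the circle and has a limit as $\nu\to0$. Its values at $s=0,\pm2\nu$ then coincide, which means $\gamma_+=\gamma_-=-\delta$ at $\nu=0$. By~(\ref{sum}), $\Delta_+$ and $\Delta_-$ meet at $\Delta_c=(d-\gamma_+)/2$. This is precisely where $\cO^2$ becomes marginal.

\section{The width of the resonance}

The planar propagator has poles at $p=me^{\pm i\theta}$, with $\theta=\pi/2\nu$. For $1/2<\nu<1$ they describe a resonance on the second sheet~\cite{Vecchi}. Writing the Minkowskian pole as $m_\sigma-i\Gamma_\sigma/2$, we have
\be\label{width}
\frac{\Gamma_\sigma}{m_\sigma}=2\tan\left(\theta-\frac\pi2\right).
\ee
This ratio is a scheme-independent property of the flow.

Along $\cC$ the kernel $k(s)$ decays as $e^{-\pi|{\rm Im}\,s|/2\nu}$, so $F$ is analytic for $|\arg p|<\pi/2\nu$. The resonance lies on the boundary of this sector. Since $\kappa=O(|{\rm Im}\,s|^{-4\nu})$ and $4\nu>1$, the integral in~(\ref{P}) still converges absolutely there, and $F$ is continuous up to the pole. We define the displacement of the pole, as usual in perturbation theory, by the coefficient of the double pole in the $O(1/N)$ term of $P$. This gives
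\be
\theta=\frac{1}{2\nu}\left[\pi-{\rm Im}\,F\big|_{p=me^{i\pi/2\nu}}\right].
\ee

$F$ is real for $p>0$. Its imaginary part is then obtained by replacing $(m/p)^s$ with $-\sin(\pi s/2\nu)$, which cancels the denominator of $k(s)$. To order $1/N$ we find
\be\label{theta}
\theta=\frac{\pi}{2\nu-\chi},\qquad \chi=\int_\cC\frac{ds}{2\pi i}\,\kappa(s).
\ee
Moving the contour to ${\rm Re}\,s=d/2$ we cross the two poles~(\ref{res}), and obtain the equivalent form
\be\label{theta2}
\frac\pi\theta=|\omega_-|-\int_{-\infty}^{\infty}\frac{dt}{2\pi}\,\kappa\!\left(\frac d2+it\right).
\ee
In the planar limit $\Gamma_\sigma/m_\sigma$ is fixed by the critical exponent alone. At order $1/N$ it also depends on the integral of the partial wave over the principal series.

\section{Four-fermion models}

We now apply these results to free massless fermions with $N_c$ colors in $2<d<4$, taking for $\cO$ a scalar bilinear. Then $\nu=d/2-1$, and i)--iii) hold. With $E(x)=x/|x|^d$, Wick's theorem gives
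\ba\label{box}
\cG&=&-2c_1\,(t_{1234}+t_{1243})-2c_2\,t_{1324},\\\no
t_{ijkl}&=&\frac{{\rm tr}\,[\not\!\!E(x_{ij})\!\not\!\!E(x_{jk})\!\not\!\!E(x_{kl})\!\not\!\!E(x_{li})]}{{\rm tr}\,1}.
\ea
Let $N=N_c\,{\rm tr}\,1$. In the Gross-Neveu model $\cO\propto\bar\psi\psi$ and $c_1=c_2=1/N$. In the Nambu-Jona-Lasinio (NJL) model with $U(N_f)\times U(N_f)$ symmetry, $\cO_a\propto\bar\psi_LT_a\psi_R+{\rm h.c.}$, where the $T_a$ form an orthonormal real basis of the complex $N_f\times N_f$ matrices. One has $\sum_bT_bT_b^\dagger=2N_f$, and $\sum_bT_bYT_b=0$ for any matrix $Y$. Hence $c_1=2N_f/N$ and $c_2=0$.

\subsection{The critical exponents}

The $c_1$ term of~(\ref{I}) contains the convolution of $\not\!x/|x|^{2\alpha}$, where $2\alpha=d+2-s$, with two factors of $\not\!\!E$. The Fourier transform of $\not\!\!E$ is $i\Omega\!\not\!p/p^2$, so the two factors act as $\Omega^2/\partial^2$. Using
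\be
\partial^2\frac{\not\!x}{|x|^{2\alpha-2}}=-s(d-s)\frac{\not\!x}{|x|^{2\alpha}}
\ee
and closing the trace, we find that this term equals
\be\label{Ic1}
I(s)\big|_{c_1}=-\frac{4c_1\Omega^2}{s(d-s)} .
\ee

For the $c_2$ term we need only $J$ and $H$. When $x_1=0$ and $x_2\to\infty$, $t_{1324}$ reduces to $E(x_3)\cdot E(x_4)$. Its integral over $z$ at $|x_{34}|=1$ is the Coulomb energy $\Omega/(d-2)$. In $H$ the integrals over $x_3$ and $x_4$ factorize, and each gives $-\Omega/(d-2)$. Altogether
\ba
J&=&-2\Omega^2\left(\frac{c_1}{d}+\frac{c_2}{d-2}\right),\\\no
H&=&-\frac{2\Omega^2}{d-2}\left(c_1+\frac{c_2}{d-2}\right).
\ea
For $\nu=d/2-1$, Eq.~(\ref{gammam}) reads $\gamma_-=-(d-2)CH$. Therefore
\ba\label{ff}
\delta&=&-C\Omega^2\left(\frac{c_1}{d}+\frac{c_2}{d-2}\right),\\\no
\gamma_-&=&2C\Omega^2\left(c_1+\frac{c_2}{d-2}\right),\\\no
C\Omega^2&=&-\frac{2(d-2)\Gamma(d-1)\sin(\pi d/2)}{\pi\,\Gamma(d/2)^2}.
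\ea

In the Gross-Neveu model the dimensions of $\sigma$ and $\sigma^2$ are then $1+\delta$ and $2-(d-2)\delta$, with
\be
\delta=\frac{4\,\Gamma(d)\sin(\pi d/2)}{\pi d\,\Gamma(d/2)^2\,N}.
\ee
Both agree for all $d$ with the diagrammatic results collected in Eqs.~(2.44)--(2.47) of~\cite{FGKT}. In addition $\omega_++\omega_-=-(d-2)\delta$, and~(\ref{blim}) gives $b=1/N$ at $d=2$. The two-loop beta function, Eq.~(2.27) of~\cite{FGKT}, has $b=1/(N-2)$.

\subsection{The NJL model in closed form}

For the NJL model~(\ref{Ic1}) is the whole partial wave, and
\be\label{kNJL}
\kappa(s)=\delta\,\frac{\Gamma(\nu)\Gamma(d-1)}{\Gamma(-\frac d2)}\,
\frac{\Gamma(-\frac s2)\,\Gamma(\frac{s-d}2)}{\Gamma(\frac s2+\nu)\Gamma(\frac{d-s}2+\nu)} ,
\ee
with $\delta=-2N_fC\Omega^2/(Nd)$ and $\gamma_-=-2d\,\delta$. Inserted in~(\ref{P}) and~(\ref{beta}), this gives the propagator and the beta function explicitly.

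The integral in~(\ref{theta}) can also be done. Parseval's formula applied to two Euler beta integrals gives
\ba
&&\int\frac{dt}{2\pi i}\frac{\Gamma(\alpha+t)\Gamma(-t)}{\Gamma(\alpha_1+t)\Gamma(\alpha_2-t)}\\\no
&&\quad=\frac{\Gamma(\alpha)\,\Gamma(\alpha_1+\alpha_2-\alpha-1)}{\Gamma(\alpha_1+\alpha_2-1)\Gamma(\alpha_1-\alpha)\Gamma(\alpha_2)},
\ea
for a contour which separates the two series of poles. We use it with $t=s/2$, $\alpha=-d/2$, $\alpha_1=\nu$ and $\alpha_2=d-1$. The separating contour has the poles $s=d$ and $s=d-2$ on its left, whereas $\cC$ has them on its right. Subtracting their residues, $2\delta$ and $2d\,\delta$, we obtain
\be\label{chiNJL}
\chi=2\delta\left[\frac{\Gamma(\frac d2-1)\,\Gamma(2d-3)}{\Gamma(\frac{3d}2-3)\,\Gamma(d-1)}-d-1\right].
\ee
Together with~(\ref{width}) and~(\ref{theta}), this is the width of the NJL resonance at order $1/N$ for $3<d<4$.

As $d\to4$ the bracket tends to $1$, and
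\be
\frac{\Gamma_\sigma}{m_\sigma}\simeq\pi(1-\nu+\delta)=\pi\left(\Delta_--\frac{d-2}{2}\right).
\ee
This is the one-loop relation between the width and the anomalous dimension of a scalar with a weak Yukawa coupling. It provides an independent test of~(\ref{theta}).

\section{Four-dimensional theories}

\subsection{A scalar field in AdS}

An interacting example is the boundary theory of a real scalar with potential $\lambda\phi^4/4!$ in $AdS_{d+1}$ of unit radius. Here $\lambda$ plays the role of $1/N$. The bulk-to-boundary propagator satisfies
\be
{\cal K}_p(z)^2=\frac{2A\sin\pi\nu}{\pi}\,z^dp^{2\nu}K_\nu(pz)^2,
\ee
and $\cG(p,-p,q,-q)=-\lambda\int dz\,z^{-d-1}{\cal K}_p^2\,{\cal K}_q^2$. After rescaling $q\to q/z$, the integral~(\ref{mom}) factorizes:
\ba\label{kAdS}
\kappa(s)&=&-\frac{2\lambda\,\Omega\sin^2\pi\nu}{\pi^2(2\pi)^d}\,M(s)M(d-s),\\\no
M(s)&=&\int_0^\infty dz\,z^{s-1}K_\nu(z)^2\\\no
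&=&\frac{\sqrt\pi\,\Gamma(\frac s2+\nu)\Gamma(\frac s2)\Gamma(\frac s2-\nu)}{4\,\Gamma(\frac{s+1}2)} .
\ea
Eq.~(\ref{P}) is now the one-loop boundary propagator for mixed boundary conditions anywhere in the window. In $d=4$ the three residues give
\be
\delta=-\frac{\lambda(1-\nu^2)}{48\pi^2},\qquad
\gamma_\pm=\frac{\lambda}{16\pi^2}\,\frac{1\pm\nu}{3\pm2\nu}.
\ee

These values can be checked in the bulk. The two quantizations have propagators which differ by $\nu(1-\nu^2)/12\pi^2$ at coincident points~\cite{GM}. The tadpole raises $\nu^2$ by $\lambda/2$ times this amount, which reproduces $\delta$. The first-order energy shift of two particles in the ground state is $\lambda(\Delta-1)/[16\pi^2(2\Delta-1)]$, see e.g.~\cite{HPPS}, and equals $\gamma_\pm$ at $\Delta=2\pm\nu$.

From~(\ref{omega}) and~(\ref{blim}) we find
\be
\omega_++\omega_-=\frac{\lambda\,\nu^2}{24\pi^2}\,\frac{7-4\nu^2}{9-4\nu^2},\qquad b=\frac{7\lambda}{864\pi^2}.
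\ee
The beta function is thus not quadratic for any $0<\nu<1$. The second relation fixes the scaling~(\ref{scale}) at the Breitenlohner-Freedman bound.

\subsection{The strong branch of gauge theories}

In the model of~\cite{Vecchi} the undeformed CFT is the IR fixed point of an $SU(N_c)$ gauge theory, and $\cO$ is the quark bilinear. Let the deformation involve a fixed number $N_f$ of the flavors. Section II then shows that the UV fixed point exists at order $N_f/N_c$ wherever ii) and iii) hold. This includes the upper end of the gauge theory's conformal window, where the spectrum is nearly free and $\Delta=3-\gamma_m$ with $\gamma_m\ll1$.

In $d=4$, Eq.~(\ref{delta}) reads $\delta=\nu^2(1-\nu^2)J/2\pi^4$. At lowest order in $\gamma_m$ we can use the free value $J=-\pi^4N_f/N_c$, and get
\be\label{QCD}
\Delta_++\Delta_-\simeq4-\frac{N_f}{N_c}\,\gamma_m .
\ee
This agrees with $\Delta_-=1+\gamma_m/(1+N_f/N_c)$, which follows from the one-loop Yukawa beta function at fixed gauge coupling~\cite{LS}.

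Eq.~(\ref{QCD}) also shows that the expansion parameter is $N_f/N_c$. If all the flavors take part in the deformation, the corrections are not suppressed in the Veneziano limit. The planar relations $\Delta_++\Delta_-=4$ and $\Delta_c=2$ are then uncontrolled, and our analysis does not decide whether the strong branch conjectured in~\cite{KLSS} exists.

\section{Discussion}

At $N=\infty$ a double-trace flow depends on the undeformed CFT through one number, $\Delta$. We have shown that at order $1/N$ its propagator and beta function depend on one more object, the scalar partial wave $\kappa(s)$. Under i)--iii) the UV fixed point and the resonance survive, and in a smooth family of such theories so does the CPT. The sum rule, the quadratic beta function, the width and the scaling at the CPT are replaced by~(\ref{sum}), (\ref{beta}), (\ref{theta2}) and~(\ref{scale}).

Several questions remain. If $\langle\cO\cO\cO\rangle\neq0$, a second graph with two $\sigma$ lines contributes to the self-energy. It was treated at the fixed point in~\cite{Binder}, and we have not computed it along the flow. We have also not considered the broken phase, higher orders in $1/N$, or effects non-perturbative in $1/N$. For applications to QCD the most pressing problem is the resummation of the powers of $N_f/N_c$.

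\end{document}
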